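\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Derivation of the quantum probability law and of the relative entropy from minimal measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herbut obtained the trace rule by requiring that a non-demolition measurement change the state as little as possible in the Hilbert--Schmidt distance. We remove the prescribed distance. If probabilities are unchanged by refining a measurement, minimal change in any isometry-invariant distance implies the trace rule. The main result determines, without this consistency condition, which distances give the rule. A lower semicontinuous distance that never increases under quantum channels does so if and only if it is a strictly increasing function of Umegaki's relative entropy. No additivity, convexity or smoothness is assumed. The result is stable under small deviations from the trace rule, and every symmetric distance in this class misses the rule by at least a universal constant. Among norms, only the Hilbert--Schmidt norm gives the rule.
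\end{abstract}

\section{Introduction}

The trace rule $\tr(P\rho)$ connects the operators of quantum mechanics with observed frequencies. A derivation of it tells us which other features of the theory are tied to it, provided that we know how much the derivation has to assume.

The known derivations fall into several groups.

(i) Additivity of probabilities, in Gleason's theorem \cite{Gleason} and its variants for effects \cite{Busch,CFMR} and for composite systems \cite{FW}.

(ii) Frequency operators \cite{Hartle}, decision theory \cite{Deutsch}, operational equivalences \cite{Saunders} and entanglement \cite{Zurek}.

(iii) Metric non-expansion of the readout of pure states \cite{Lax}.

(iv) Minimal change of state in quantum non-demolition (QND) measurement, due to Herbut \cite{Herbut07} and based on his derivation \cite{Herbut69} of the L\"uders formula \cite{Luders}.

We are concerned with the last approach. Among all mixtures of states with sharp values of the observable, it selects the one closest to the initial state, and it reads the probabilities off that mixture. Closeness is measured in the Hilbert--Schmidt (HS) norm. This norm is built from the very expression $\tr(X^\dagger Y)$ that appears in the law to be derived, so the choice needs a justification.

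Other choices have been studied. Several symmetric distances were considered early on \cite{Hadj,DV}. Hellmann, Kami\'nski and Kostecki \cite{HKK,Kostecki} proved that Umegaki's relative entropy also selects the L\"uders state (see \cite{Modi} for non-degenerate observables). The trace distance \cite{Rana} and the R\'enyi-type divergences \cite{Rastegin,ZHC} select other states in general. These results treat particular distances or parametric families. To our knowledge, the distances that give the trace rule have not been classified.

Here the distance is an unknown. Theorem 1 derives the trace rule without specifying it. Theorem 2, the main result, is a converse to \cite{HKK}: up to a change of scale, relative entropy is the \emph{only} lower semicontinuous distance that obeys data processing and yields the trace rule. Theorem 3 is a stable version that needs no continuity. Theorem 4 settles the same question for norms.

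Theorem 2 is also a new characterization of relative entropy. Earlier ones assume tensor additivity together with further conditions \cite{Matsumoto,WGE,Longo}, or an additive identity for conditional expectations \cite{Petz92,Longo}; see \cite{Csiszar} for classical projection rules. Of that identity we keep only an inequality, and only for complete measurements. The closest result in form is Gour's \cite{Gour}. He obtains a monotone function of relative entropy from classical continuity and from monotonicity under catalyst-assisted state discrimination, a strengthening of data processing that we do not assume. His proof, like ours, joins pairs of equal relative entropy by many small changes.

The idea of our proof is that \emph{a minimal measurement on the system and an ancilla can move the second state of a pair to first order, while the relative entropy drops only to second order}. Many such steps take any pair to any other pair of smaller relative entropy.

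\section{Assumptions of the Derivation}

Hilbert spaces are complex and separable, and the assumptions refer to all of them. An observable has the spectral form
\[
A=\sum_n a_nP_n
\tag{1}
\]
with distinct $a_n$. It is \emph{finite-valued} if the sum is finite, and \emph{complete} if every $P_n$ has rank one.

\subsection{The assumptions}

(i) \emph{States are density operators, and probabilities are statistical weights.} A measurement of $A$ in the state $\rho$ produces a mixture
\[
\rho'=\sum_n w_n\rho'_n,\qquad w_n=p(a_n,A,\rho),
\tag{2}
\]
of the sub-ensembles with definite results. In a QND measurement, each $\rho'_n$ with $w_n>0$ has the value $a_n$ with certainty.

(ii) \emph{The value $a_n$ is certain in $\rho$ if and only if $P_n\rho P_n=\rho$.}

The final state of a QND measurement therefore belongs to the set
\[
\cS_A=\Big\{\text{states }\sigma:\ \sigma=\sum_nP_n\sigma P_n\Big\},
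\tag{3}
\]
and $w_n=\tr(P_n\rho')$. The last equality only extracts a coefficient from (2).

By a \emph{distance} we mean any function $D(\rho,\sigma)\in[0,\infty]$, defined whenever $\rho$ and $\sigma$ are states on the same space, such that
\[
D(\rho,\rho)=0,\qquad D(V\rho V^\dagger,V\sigma V^\dagger)=D(\rho,\sigma)
\tag{4}
\]
for all isometries $V$. Neither symmetry nor the triangle inequality is required. A \emph{closest state} is a minimizer of $D(\rho,\cdot)$ on $\cS_A$.

(iii) \emph{There is a distance $D$ such that, for every $\rho$ and every finite-valued $A$, closest states exist and each of them is the final state of a QND measurement of $A$.}

(iv) \emph{All measurements of $A$ in $\rho$ have the same probabilities.} If $A=g(B)$, then measuring $B$ and applying $g$ to the result counts as a measurement of $A$.

\subsection{Discussion of the assumptions}

Assumptions (i) and (ii) are those of \cite{Herbut07}. Assumption (iii) is much weaker than its counterpart there. The HS distance is one admissible $D$, and all that remains of it is (4), which says that a change of basis or the addition of unused dimensions does not affect closeness.

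The first sentence of (iv) is also in \cite{Herbut07}. The second is not needed there, and it is the price of leaving $D$ open. It amounts to non-contextuality and gives finite additivity. Section 3 therefore uses arguments of the Gleason type, notably Busch's \cite{Busch}, although it requires neither Gleason's theorem nor $\sigma$-additivity. Theorems 2--4 do not use (iv). They show what happens without it.

\section{Derivation of the trace rule}

Let $p(P,\rho)$ be the probability of the value 1 of a projector $P$. By (iv),
\[
p(a_n,A,\rho)=p(P_n,\rho),\qquad
p(P+Q,\rho)=p(P,\rho)+p(Q,\rho)\quad\text{if }PQ=0.
\tag{5}
\]
By (iii) and (iv), every closest state $\sigma$ for a finite-valued $A$ satisfies $\tr(P_n\sigma)=p(P_n,\rho)$. The derivation rests on four remarks.

\head{Remark 1.} \emph{If $P$ commutes with $\rho$, then $p(P,\rho)=\tr(P\rho)$.} Indeed, $\rho$ itself is then a closest state.

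\head{Remark 2.} \emph{For every isometry $V$, one has $p(VPV^\dagger,V\rho V^\dagger)=p(P,\rho)$.} Consider an observable whose eigen-projectors are the non-zero ones among $VPV^\dagger$, $V(1-P)V^\dagger$ and $1-VV^\dagger$. The last has probability zero in $V\rho V^\dagger$ by Remark 1. A closest state thus has the form $V\sigma V^\dagger$ with $\sigma\in\cS_P$. By (4), $\sigma$ is closest to $\rho$ in $\cS_P$. Both probabilities equal $\tr(P\sigma)$.

\head{Remark 3.} \emph{For fixed $\rho$, the function $p(\cdot,\rho)$ extends to a positive linear functional $\varphi$ on the bounded operators.} Let $0\le E\le1$. A \emph{dilation} of $E$ consists of an isometry $V$ and a projector $Q$ with $V^\dagger QV=E$. By Lemma-A in Appendix A,
\[
\varphi(E)=p(Q,V\rho V^\dagger)
\tag{6}
\]
does not depend on the dilation. If $E$ is a projector, we may take $V=1$. If $E,F\ge0$ and $E+F\le1$, the isometry
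\[
\psi\mapsto E^{1/2}\psi\oplus F^{1/2}\psi\oplus(1-E-F)^{1/2}\psi
\]
and (5) give $\varphi(E+F)=\varphi(E)+\varphi(F)$. As in \cite{Busch}, additivity gives homogeneity for rational factors, and positivity extends it to real factors. Hence $\varphi$ has a positive linear extension.

\head{Remark 4.} \emph{If a unitary $U$ commutes with $\rho$, then $\varphi(U^\dagger XU)=\varphi(X)$.} If $(V,Q)$ dilates $E$, then $(VU,Q)$ dilates $U^\dagger EU$, and the state in (6) is unchanged.

\medskip
Now write $\rho=\sum_ir_i\ket i\bra i$ in a complete orthonormal eigenbasis. Remark 1 gives $\varphi(\ket i\bra i)=r_i$. Remark 4 with $U=1-2\ket i\bra i$ gives $\varphi(\ket i\bra j)=0$ for $j\ne i$. So $\varphi$ agrees with $\tr(\rho\,\cdot)$ on all operators $\Pi_NX\Pi_N$, where $\Pi_N$ projects onto the first $N$ basis vectors. By the Cauchy--Schwarz inequality,
\[
|\varphi(X-\Pi_NX\Pi_N)|\le2\|X\|\,\varphi(1-\Pi_N)^{1/2}
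=2\|X\|\Big(\sum_{i>N}r_i\Big)^{1/2}\longrightarrow0 .
\]
Thus $\varphi=\tr(\rho\,\cdot)$, and (5) gives the first result.

\head{Theorem 1.} \emph{Under assumptions (i)--(iv), whatever the distance $D$, one has}
\[
p(a_n,A,\rho)=\tr(P_n\rho)
\tag{7}
\]
\emph{for every state and every observable (1), in every dimension.}

\section{Derivation of the distance}

We now ask for which $D$ the closest states have the weights (7). A distance is \emph{monotone} if
\[
D(\Lambda\rho,\Lambda\sigma)\le D(\rho,\sigma)
\tag{8}
\]
for every channel, that is, every completely positive trace-preserving map $\Lambda$. This is the standard requirement on a measure of distinguishability, and it implies the invariance in (4). Channels belong to the usual formalism, so the present section is a classification and not a second derivation of (7). Theorem 1 did not use them. Lower semicontinuity will mean joint lower semicontinuity in the trace norm.

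Umegaki's relative entropy is $S(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$, with the value $\infty$ allowed. We use the following known facts \cite{Lindblad,OP}. It is monotone, jointly convex and lower semicontinuous, and it vanishes only for $\rho=\sigma$. If $A$ has $m<\infty$ values and $L_A\rho=\sum_nP_n\rho P_n$ is the L\"uders state, then $\rho\le mL_A\rho$, and for $\sigma\in\cS_A$
\[
S(\rho\|\sigma)=S(\rho\|L_A\rho)+S(L_A\rho\|\sigma),\qquad
S(\rho\|L_A\rho)\le\log m .
\tag{9}
\]

For a pair $x=(\rho,\sigma)$ we write $D(x)$, $S(x)$ and $\Lambda x=(\Lambda\rho,\Lambda\sigma)$. A pair is \emph{invertible} if both its states are. Given an orthonormal basis, $\Delta\rho$ denotes the diagonal part of $\rho$. In dimension $d$ we put
\[
\Phi_\delta(X)=(1-\delta)X+\delta\,\tr(X)\,1/d,\qquad 0<\delta<1 .
\]

\subsection{Monotone distances}

Call a family $\cF$ of finite-dimensional pairs \emph{stable} if it has three properties.

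(F1) If $x\in\cF$, then $\Lambda x\in\cF$ for every channel between finite-dimensional spaces.

(F2) If $(\rho,\sigma)\in\cF$ and $\sigma$ is diagonal in some orthonormal basis, then $(\rho,\Delta\rho)\in\cF$ for that basis.

(F3) The members of $\cF$ on any fixed space form a closed set.

Three further remarks describe such families. They are stated precisely and proved in Appendices B, C and D.

\head{Remark 5.} With the help of an ancilla, (F2) allows us to reweight $\sigma$ according to any unsharp two-outcome observable that commutes with it (Lemma-B).

\head{Remark 6.} By iterating this step, we can move $\sigma$ along any smooth path of commuting invertible states on which $S(\rho\|\sigma)$ has negative derivative (Lemma-C).

\head{Remark 7.} The restriction to commuting states can be removed: \emph{if $x\in\cF$ and $y$ is a finite-dimensional pair with $S(y)\le S(x)$, then $y\in\cF$} (Lemma-D).

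\head{Theorem 2.} \emph{For a monotone, lower semicontinuous distance $D$, the following are equivalent.}

(a) \emph{For every finite-dimensional state $\rho$ and every complete observable, at least one closest state has the weights $\tr(P_n\rho)$.}

(b) \emph{There is a non-decreasing, left-continuous function $f:[0,\infty]\to[0,\infty]$ such that, for all pairs in finite or infinite dimension,}
\[
D(\rho,\sigma)=f\big(S(\rho\|\sigma)\big).
\tag{10}
\]

\emph{Moreover, all closest states in (a) have these weights if and only if $f$ is strictly increasing. In that case $L_A\rho$ is the only closest state for every $\rho$ and every finite-valued $A$.}

\head{Proof.} By (9), (b) implies (a), and a strictly increasing $f$ makes $L_A\rho$ the unique closest state.

Assume (a). The only diagonal state with the weights $\tr(P_n\rho)$ is $\Delta\rho$. So (a) says that
\[
D(\rho,\Delta\rho)\le D(\rho,\sigma)\quad\text{for all diagonal }\sigma .
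\tag{11}
\]
For a finite-dimensional pair $x$, the family of finite-dimensional $z$ with $D(z)\le D(x)$ is therefore stable. By Remark 7, $S(y)\le S(x)$ implies $D(y)\le D(x)$. Since $S$ takes every value in $[0,\infty]$, this gives (10) in finite dimension with a non-decreasing $f$. If $S(x)=c>0$, then $S(\Phi_\delta x)<c$, and $\Phi_\delta x\to x$ as $\delta\to0$. Lower semicontinuity gives $f(c)\le\sup_{s<c}f(s)$, so $f$ is left-continuous.

In infinite dimension, let $\Pi_N$ project onto the first $N$ vectors of an orthonormal basis, and consider the channels
\[
\Lambda_N(X)=\Pi_NX\Pi_N+\tr\big((1-\Pi_N)X\big)\ket1\bra1 .
\]
Then $\Lambda_Nx\to x$ in trace norm. Monotonicity and lower semicontinuity give $D(\Lambda_Nx)\to D(x)$, and likewise $S(\Lambda_Nx)\to S(x)$ from below. By (4), we have $D(\Lambda_Nx)=f(S(\Lambda_Nx))$. Left-continuity now gives (10).

Finally, suppose that $f$ is constant on $[a,b]$ with $0<a<b<\infty$. Take $d$ with $\log d>a$, and let $\psi$ be the uniform superposition of $d$ basis vectors. For a suitable $\delta$, the state $\rho=\Phi_\delta(\ket\psi\bra\psi)$ has $\Delta\rho=1/d$ and $S(\rho\|\Delta\rho)=a$. Every diagonal state sufficiently near $1/d$ is then closest, including states with the wrong weights. \qed

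Theorems 1 and 2 together determine everything that the assumptions left open.

\head{Corollary 1.} \emph{A monotone, lower semicontinuous distance is compatible with assumptions (i)--(iv) if and only if it is a strictly increasing function of relative entropy. The probabilities are then given by the trace rule, and the minimal measurement of a finite-valued observable is given by the L\"uders formula.}

\subsection{Stability and symmetric distances}

Say that $D$ is \emph{$\eps$-Born} if, for every finite-dimensional $\rho$, every orthonormal basis and every diagonal state $\sigma$, there is a diagonal state $\sigma^*$ with
\[
D(\rho,\sigma^*)\le D(\rho,\sigma),\qquad\|\sigma^*-\Delta\rho\|_1\le\eps .
\tag{12}
\]
When closest states exist, this means that one of them obeys the trace rule up to a total error $\eps$. For $\eps=0$ it is (11). We measure the separation of two pairs on one space by the sum of the two trace norms.

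\head{Theorem 3.} \emph{Let $x$ and $y$ be finite-dimensional pairs, with $y$ invertible and $S(x)>S(y)$. There is an $\eps>0$, depending only on $x$ and $y$, such that $D(x')\ge D(y)$ for every monotone $\eps$-Born distance $D$ and every pair $x'$ within $\eps$ of $x$. No continuity of $D$ is assumed.}

\medskip
The proof is in Appendix E. It does not give a numerical value of $\eps$.

\head{Corollary 2.} \emph{Let $D$ be monotone and satisfy (11). On invertible finite-dimensional pairs, $D$ is a non-decreasing function of $S$ outside at most countably many level sets of $S$. If $D$ is also additive under tensor products, then $D=cS$ on these pairs, for a constant $c\in[0,\infty]$.}

\head{Proof.} By Theorem 3, the ranges of $D$ on different level sets lie in non-overlapping, correctly ordered intervals. Only countably many of these can contain more than one point. In the additive case, let $S(x),S(y)>0$ and apply Theorem 3 to tensor powers. Then $nS(x)>mS(y)$ implies $nD(x)\ge mD(y)$, so $D(x)/S(x)\ge D(y)/S(y)$. Interchanging $x$ and $y$ gives equality. \qed

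\head{Corollary 3.} \emph{There is a universal constant $\eps_0>0$ with the following property. For every symmetric, monotone, lower semicontinuous distance, there are a finite-dimensional state $\rho$, a complete observable and a closest state $\sigma$ such that}
\[
\sum_n|\tr(P_n\sigma)-\tr(P_n\rho)|>\eps_0 .
\]

\head{Proof.} Fix an invertible, non-diagonal qubit state $\tau$ and an invertible diagonal state $\tau_1\ne\Delta\tau$. Put $\mu=\diag(1-\eta,\eta)$ and $\nu=\diag(1-\eta',\eta')$ with $0<\eta'<\eta$. Then $S(\nu\|\mu)\le-\log(1-\eta)$, whereas $S(\mu\|\nu)\to\infty$ as $\eta'\to0$. So we can arrange that
\[
S(\tau\|\Delta\tau)>S(\nu\|\mu),\qquad S(\mu\|\nu)>S(\tau\|\tau_1).
\]
Choose $\eps_0>0$ below $\|\tau_1-\Delta\tau\|_1$ and below the two constants that Theorem 3 assigns to these inequalities.

Closest states exist by compactness. If all of them obeyed the trace rule within $\eps_0$, then $D$ would be $\eps_0$-Born. For a diagonal state $\sigma$ closest to $\tau$, we would obtain
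\[
D(\tau,\sigma)\ge D(\nu,\mu)=D(\mu,\nu)\ge D(\tau,\tau_1).
\]
Thus $\tau_1$ would be closest too, a contradiction. \qed

\subsection{Norms, and the need for the hypotheses}

The HS distance escapes Corollary 3 because it is not monotone: discarding a maximally mixed ancilla increases it. It is the unique solution in a different class.

\head{Theorem 4.} \emph{Let $q$ be any norm on the traceless Hermitian $d\times d$ matrices, $d\ge2$. The function $q(\rho-\sigma)$ satisfies (11) for all states and all orthonormal bases if and only if $q$ is a multiple of the HS norm.}

\medskip
The proof is in Appendix F. We close with three examples showing that other hypotheses cannot be dropped.

\emph{Refinement in (iv) is needed in Theorem 1.} For $0<\alpha<1$, the distance $1-\tr(\rho^\alpha\sigma^{1-\alpha})$ is monotone \cite{OP}. By H\"older's inequality, its closest state is proportional to $(L_A\rho^\alpha)^{1/\alpha}$ (compare \cite{Rastegin}). The resulting rule satisfies (i)--(iii). For a pure state and a complete observable, it gives weights proportional to $|\langle n|\psi\rangle|^{2/\alpha}$.

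\emph{No bound on the number of outcomes is possible in Theorem 2.} Fix $m\ge2$. Put $D=S$ if $\rho\le m\sigma$, and $D=\infty$ otherwise. This distance is monotone and lower semicontinuous. By (9), it selects the L\"uders state for all observables with at most $m$ values. It is not a function of $S$, because every small positive value of $S$ occurs both with and without $\rho\le m\sigma$.

\emph{Semicontinuity in Theorem 2 and invertibility in Theorem 3 are needed.} In finite dimension, put $D=S$ if the two states have the same support, and $D=S+1$ otherwise. Channels preserve equality of supports, so $D$ is monotone. If $\sigma$ is diagonal and $S(\rho\|\sigma)<\infty$, the support of $\Delta\rho$ lies between those of $\rho$ and $\sigma$. Hence $\Delta\rho$ is the unique closest state. Yet pairs with different supports and arbitrarily small $S$ have $D\ge1$.

\section*{Appendix A}

\head{Lemma-A.} \emph{The right-hand side of (6) is the same for all dilations of $E$.}

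\head{Proof.} Let $\cH_1$ and $\cH_0$ be the closures of the ranges of $E$ and $1-E$. Define an isometry into $\cH_1\oplus\cH_0$ by $W\psi=E^{1/2}\psi\oplus(1-E)^{1/2}\psi$, and let $Q_1$ project onto $\cH_1$. For any dilation $(V,Q)$, polar decomposition gives
\[
QV=U_1E^{1/2},\qquad(1-Q)V=U_0(1-E)^{1/2},
\]
where $U_1$ and $U_0$ map $\cH_1$ and $\cH_0$ isometrically into the ranges of $Q$ and $1-Q$. Thus $U(\xi_1\oplus\xi_0)=U_1\xi_1+U_0\xi_0$ is an isometry, and $V=UW$. Further, $Q=UQ_1U^\dagger+Q'$, where $Q'$ is a projector orthogonal to the range of $U$. Remark 1 gives $p(Q',V\rho V^\dagger)=0$. By (5) and Remark 2,
\[
p(Q,V\rho V^\dagger)=p(Q_1,W\rho W^\dagger),
\]
which depends only on $E$ and $\rho$. \qed

\section*{Appendix B}

In Appendices B--D, $\cF$ is a stable family. The map (B.1) below is Jeffrey's updating rule, which is known to decrease the classical relative entropy \cite{Jacobs}. The ancilla in the proof is a variant of the embezzling states of van Dam and Hayden \cite{vDH}, which Anshu and Jain \cite{AJ} used to flatten spectra.

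\head{Lemma-B.} \emph{Let $(\rho,\sigma)\in\cF$ with $\sigma$ invertible. Let $E_+$ and $E_-=1-E_+$ be positive definite and commute with $\sigma$. Then $(\rho,\sigma^E)\in\cF$, where}
\[
\sigma^E=\sum_\pm c^\pm E_\pm\sigma,\qquad
c^\pm=\frac{\tr(E_\pm\rho)}{\tr(E_\pm\sigma)}.
\tag{B.1}
\]

\head{Proof.} \emph{Step 1.} Suppose that $(R,T)\in\cF$ and $T=\sum_kt_kQ_k$, where the $Q_k$ are non-zero orthogonal projectors with sum 1, and the $t_k>0$ need not be distinct. In the range of each $Q_k$, take the discrete Fourier transform of an eigenbasis of $Q_kRQ_k$. In the resulting basis $T$ is diagonal, and the diagonal of $R$ is constant within each block. So (F2) gives
\[
\Big(R,\ \sum_k\frac{\tr(Q_kR)}{\tr(Q_kT)}\,Q_kT\Big)\in\cF .
\tag{B.2}
\]

\emph{Step 2.} Write $\sigma=\sum_js_j\ket j\bra j$ and $E_\pm=\sum_je_j^\pm\ket j\bra j$. Assume for now that the $e_j^\pm$ are rational and that
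\[
s_j=\kappa\,r^{n_j},\qquad n_j\in\{0,1,\dots,m\},
\tag{B.3}
\]
with $\kappa>0$ and a rational $r>1$. For $L>m$, choose a positive integer $M$ such that all the numbers $Mr^le_j^\pm$ with $1\le l\le L$ are integers. Take an ancilla $\cK=\cK_1\oplus\dots\oplus\cK_L$ with $\dim\cK_l=Mr^l$, in the state
\[
\lambda=\sum_{l=1}^L\frac{\Pi_l}{LMr^l},
\]
where $\Pi_l$ projects onto $\cK_l$. By (F1), $(\rho\otimes\lambda,\sigma\otimes\lambda)\in\cF$.

For each $j$, split $\Pi_l=\Pi^+_{l,j}+\Pi^-_{l,j}$ into projectors of ranks $Mr^le_j^\pm$. For each integer $t$ such that $J_t=\{j:1\le t+n_j\le L\}$ is non-empty, put
\[
Q_t^\pm=\sum_{j\in J_t}\ket j\bra j\otimes\Pi^\pm_{t+n_j,\,j}.
\]
These projectors are mutually orthogonal and sum to 1. On the range of $Q_t^\pm$, the operator $\sigma\otimes\lambda$ equals the scalar $\kappa/(LMr^t)$. So Step 1 applies, and the ratios in (B.2) are
\[
c_t^\pm=\frac{\sum_{j\in J_t}e_j^\pm\rho_{jj}}{\sum_{j\in J_t}e_j^\pm s_j}.
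\]
They are bounded by $\max_j\rho_{jj}/s_j$. For $1\le t\le L-m$ the set $J_t$ contains every $j$, so $c_t^\pm=c^\pm$. Tracing out $\cK$, we find $(\rho,\sigma_L)\in\cF$, where
\[
\sigma_L=\sum_j\sum_\pm s_je_j^\pm
\Big(\frac1L\sum_{t=1-n_j}^{L-n_j}c_t^\pm\Big)\ket j\bra j .
\]
In each average, all but at most $m$ of the $L$ terms equal $c^\pm$. Hence $\sigma_L\to\sigma^E$ as $L\to\infty$, and (F3) gives the claim.

\emph{Step 3.} In the general case, let $0<\delta<1$ and choose a rational $r$ with $1<r\le1/(1-\delta)$. Round each $s_j$ up to an integer power of $r$, and normalize. The resulting state $\sigma_\delta$ has the form (B.3) and satisfies $\sigma_\delta\ge\sigma/r\ge(1-\delta)\sigma$. The channel
\[
X\mapsto(1-\delta)X+\tr(X)\big(\sigma_\delta-(1-\delta)\sigma\big)
\]
maps $(\rho,\sigma)$ to a pair $(\rho_\delta,\sigma_\delta)\in\cF$, which tends to $(\rho,\sigma)$ as $\delta\to0$. Apply Step 2 to this pair, with rational diagonal approximations of $E_\pm$. Since (B.1) is continuous in $\rho$, $\sigma$ and $E_\pm$, (F3) completes the proof. \qed

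\section*{Appendix C}

\head{Lemma-C.} \emph{Let $\sigma_t$, $0\le t\le1$, be a continuously differentiable path of invertible states, all diagonal in one basis. Suppose that $\frac d{dt}S(\rho\|\sigma_t)<0$ on $[0,1]$. If $(\rho,\sigma_0)\in\cF$, then $(\rho,\sigma_1)\in\cF$.}

\head{Proof.} The state $\rho$ need not be diagonal. By compactness there is a $\gamma>0$ such that
\[
\tr(\rho\,\dot\sigma_t\sigma_t^{-1})=-\frac d{dt}S(\rho\|\sigma_t)\ge\gamma
\]
for all $t$. Put $v=\sigma_{t+1/n}\,\sigma_t^{-1}-1$ for $0\le t\le1-1/n$. Then $\tr(\sigma_tv)=0$, and $v=\dot\sigma_t\sigma_t^{-1}/n+o(1/n)$ uniformly in $t$. For large $n$ we thus have, for all these $t$,
\[
\|v\|^2<\frac\gamma{2n}\le\tr(\rho v).
\]
Let $a=\sqrt{\tr(\rho v)}$ and $E_\pm=\frac12(1\pm v/a)$. These operators are positive definite and commute with $\sigma_t$. They satisfy
\[
\tr(E_\pm\sigma_t)=\tfrac12,\qquad\tr(E_\pm\rho)=\tfrac12(1\pm a).
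\]
So (B.1) becomes
\[
\sigma_t^E=\big[(1+a)E_++(1-a)E_-\big]\sigma_t=(1+v)\sigma_t=\sigma_{t+1/n}.
\]
Applying Lemma-B $n$ times proves the claim. \qed

\section*{Appendix D}

To change the eigenbasis of the second state, we pass through the maximally mixed state, which commutes with everything. This may raise the relative entropy. We therefore change only a small part of the ensemble at a time, and compensate in an additional two-level block.

\head{Lemma-D.} \emph{If $x\in\cF$ and $y$ is a finite-dimensional pair with $S(y)\le S(x)$, then $y\in\cF$.}

\head{Proof.} \emph{Step 1: reductions.} If $S(y)=0$, then $y$ is the image of $x$ under a constant channel. Otherwise, $S(\Phi_\gamma y)$ is finite and at most $(1-\gamma)S(y)$, so it is smaller than $S(x)$. By lower semicontinuity of $S$, it is also smaller than $S(\Phi_\delta x)$ for small $\delta$. We have $\Phi_\delta x\in\cF$, and $\Phi_\gamma y\to y$ as $\gamma\to0$. By (F3), it thus suffices to treat invertible pairs $x=(\rho_1,\sigma_1)$ and $y=(\rho_2,\sigma_2)$ with $S(x)>S(y)$.

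Put
\[
\rho=\rho_1\otimes\rho_2,\qquad\sigma=\sigma_1\otimes\rho_2,\qquad
\sigma'=\rho_1\otimes\sigma_2 .
\]
By (F1), $(\rho,\sigma)\in\cF$, and it is enough to show that $(\rho,\sigma')\in\cF$. Let $u$ be the maximally mixed state on this space, and let
\[
c=S(\rho\|\sigma)=S(x),\qquad e=S(\rho\|u).
\]
Note that $S(\rho\|\sigma')=S(y)<c$.

\emph{Step 2: the additional block.} Since $\rho\ne\sigma$ and both are invertible, there is a projector $Q$ such that $a=\tr(Q\rho)$ and $b=\tr(Q\sigma)$ satisfy $0<a<b<1$. The function
\[
k(s)=a\log\frac as+(1-a)\log\frac{1-a}{1-s}
\]
maps $(a,1)$ onto $(0,\infty)$ and has a positive derivative there, so its inverse is smooth. Fix $0<\eta<1$ and an integer $N$ with
\[
e/N<\eta\,k(b)/2 .
\tag{D.1}
\]
On the direct sum of $N$ copies of the space and $\mathbb C^2$, define the states
\begin{align*}
R&=\tfrac{1-\eta}N(\rho\oplus\dots\oplus\rho)\oplus\eta\diag(a,1-a),\\
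T(\tau_1,\dots,\tau_N;s)&=\tfrac{1-\eta}N(\tau_1\oplus\dots\oplus\tau_N)\oplus\eta\diag(s,1-s).
\end{align*}
Their relative entropy is
\[
S(R\|T)=\frac{1-\eta}N\sum_{i=1}^NS(\rho\|\tau_i)+\eta\,k(s).
\tag{D.2}
\]
The channel
\[
X\mapsto\tfrac{1-\eta}N(X\oplus\dots\oplus X)\oplus
\eta\diag\big(\tr(QX),\tr((1-Q)X)\big)
\]
shows that $\big(R,T(\sigma,\dots,\sigma;b)\big)\in\cF$.

\emph{Step 3: the path.} Change the blocks $\tau_1,\dots,\tau_N$ one after another. Move each along the straight line from $\sigma$ to $u$, and then along the straight line from $u$ to $\sigma'$. Parametrize these $2N$ segments by consecutive unit intervals of $t\in[0,2N]$, and let $g(t)$ be the first term on the right of (D.2).

At each time, every block except at most one equals $\sigma$ or $\sigma'$. By convexity, the remaining block has $S(\rho\|\tau_i)\le c+e$. Therefore
\[
g(t)\le g(0)+e/N .
\tag{D.3}
\]
Define $s(t)\in(a,1)$ by
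\[
g(t)+\eta\,k(s(t))=g(0)+\eta\,k(b)\Big(1-\frac t{4N}\Big).
\tag{D.4}
\]
By (D.1) and (D.3), the value required of $k(s(t))$ is strictly positive. Hence $s(t)$ is well defined and continuous, it is smooth on each segment, and $s(0)=b$.

On each segment, the states $T_t=T(\tau_1(t),\dots,\tau_N(t);s(t))$ are invertible and diagonal in one basis, because $u$ commutes with both $\sigma$ and $\sigma'$. By (D.2) and (D.4),
\[
\frac d{dt}S(R\|T_t)=-\frac{\eta\,k(b)}{4N}<0 .
\]
Applying Lemma-C to the $2N$ segments in turn gives $\big(R,T(\sigma',\dots,\sigma';s(2N))\big)\in\cF$.

\emph{Step 4: return to the system.} Consider the channel that adds up the first $N$ diagonal blocks of its input and adds $\rho$ times the trace of the last block. It maps the pair just obtained to $\big(\rho,(1-\eta)\sigma'+\eta\rho\big)$. Letting $\eta\to0$ and using (F3), we get $(\rho,\sigma')\in\cF$. \qed

\section*{Appendix E}

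\head{Lemma-E.} \emph{Let $z_n\to z$ be pairs on a fixed finite-dimensional space, and let $0<\delta<1$. For all large $n$, some channel maps $z_n$ to $\Phi_\delta z$.}

\head{Proof.} Write $z_n=(\rho_n,\sigma_n)$ and $z=(\rho,\sigma)$. If $\rho=\sigma$, use a constant channel. Otherwise $\rho$ and $\sigma$ are linearly independent. For large $n$ there are then uniformly bounded Hermitian operators $B_n$ and $C_n$ with
\[
\tr(B_n\rho_n)=\tr(C_n\sigma_n)=1,\qquad\tr(B_n\sigma_n)=\tr(C_n\rho_n)=0 .
\]
The map
\[
X\mapsto\Phi_\delta(X)+\tr(B_nX)\,\Phi_\delta(\rho-\rho_n)
+\tr(C_nX)\,\Phi_\delta(\sigma-\sigma_n)
\]
preserves trace and Hermiticity, and it sends $z_n$ to $\Phi_\delta z$. It converges to $\Phi_\delta$, whose Choi matrix is positive definite. So it is completely positive for large $n$. \qed

\head{Proof of Theorem 3.} Suppose that the claim fails. Then there are monotone $(1/n)$-Born distances $D_n$ and pairs $x_n\to x$ with $D_n(x_n)<D_n(y)$. Let $\cF_n$ consist of the finite-dimensional pairs $z$ with $D_n(z)\le D_n(x_n)$. Each $\cF_n$ satisfies (F1), and none contains $y$.

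Let $\cF$ consist of the pairs whose separation from $\cF_n$, on their own space, tends to zero. It contains $x$. It satisfies (F1) because channels are continuous, and (F3) by the triangle inequality. By Lemma-E,
\[
z\in\cF,\quad0<\delta<1\quad\Longrightarrow\quad
\Phi_\delta z\in\cF_n\ \text{ for all large }n.
\tag{E.1}
\]

To check (F2), let $(\rho,\sigma)\in\cF$ with $\sigma$ diagonal. Then $\Phi_\delta\sigma$ is diagonal too. By (E.1) and (12), there are states $\sigma_n^*\to\Delta\Phi_\delta\rho$ such that $(\Phi_\delta\rho,\sigma_n^*)\in\cF_n$ for large $n$. So $(\Phi_\delta\rho,\Delta\Phi_\delta\rho)\in\cF$, and letting $\delta\to0$ gives $(\rho,\Delta\rho)\in\cF$. Thus $\cF$ is stable.

Since $y$ is invertible, for small $\delta$ we can write $y=\Phi_\delta y'$ with an invertible pair $y'$ near $y$. By continuity, $S(y')<S(x)$. Lemma-D gives $y'\in\cF$, and (E.1) gives $y\in\cF_n$ for large $n$. This is a contradiction. \qed

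\section*{Appendix F}

\head{Proof of Theorem 4.} The HS norm satisfies (11) because $\Delta$ is an orthogonal projection \cite{Herbut07}. For the converse we use the fact, seen in Step 1 of Lemma-B, that a traceless Hermitian matrix has zero diagonal in some orthonormal basis.

Let $q$ be differentiable at $X\ne0$. Write its derivative there as $Y\mapsto\tr(GY)$, with $G$ traceless and Hermitian. We first show that
\[
\bra vX\ket v=0\quad\Longrightarrow\quad\bra vG\ket v=0 .
\tag{F.1}
\]
We may assume that $\|v\|=1$. The compression of $X$ to the orthocomplement of $v$ is traceless, so $v$ belongs to an orthonormal basis in which $X$ has zero diagonal. Apply (11) to $\rho=1/d+tX$ and $\sigma=1/d+tY$, with $Y$ diagonal and traceless and $t>0$ small. This gives $q(X)\le q(X-Y)$ for all such $Y$, and hence $\tr(GY)=0$. The diagonal of $G$ is therefore constant. It vanishes because $\tr G=0$, which proves (F.1).

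Now let $Y$ be any traceless Hermitian matrix with $\tr(XY)=0$, and put $\tau=1/d+tY$ with $t>0$ so small that $\tau>0$. The matrix $\tau^{1/2}X\tau^{1/2}$ is traceless, so it has zero diagonal in some orthonormal basis $\{\ket i\}$. Applying (F.1) to the vectors $\tau^{1/2}\ket i$ and summing over $i$ gives $\tr(\tau G)=0$, that is, $\tr(GY)=0$. So $G$ is a multiple of $X$.

Homogeneity of $q$ gives $\tr(GX)=q(X)$, whence $G=q(X)X/\|X\|_{HS}^2$. A norm is differentiable almost everywhere. The locally Lipschitz function $q(X)/\|X\|_{HS}$ thus has zero gradient almost everywhere on the connected open set $X\ne0$, and so it is constant. \qed

\end{document}
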